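\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\SS}{\mathscr S}
\newcommand{\UU}{\mathscr U}
\newcommand{\TT}{\mathscr T}
\newcommand{\RR}{\mathscr R}
\newcommand{\LL}{\mathscr L}
\newcommand{\Ad}{\mathscr A}
\newcommand{\sfz}{\mathsf z}
\newcommand{\dom}{\trianglerighteq}

\title{Minimal solutions to generalized semiflows and gradient flows: a sharp existence criterion and the structure of all solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

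\begin{document}
\maketitle

\begin{abstract}
We consider families of solutions that are local in time and closed under translation and concatenation. We give a necessary and sufficient condition for such a family to have minimal solutions that generate all other solutions by time reparametrization. No compactness, continuity or non-periodicity is assumed. This sharpens and extends Flei\ss ner's theorem on generalized $\Lambda$-semiflows.

The condition holds for every generalized semiflow with continuous solutions, periodic or not, and in that case we classify all solutions along a given trajectory. For gradient flows in metric spaces we compute the minimal solutions explicitly and find the optimal lower bound on the energy for their existence.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

An autonomous evolution problem without uniqueness may have many solutions that pass through the same states in the same order and differ only in their timing. One would like to find a fastest one, from which the others are obtained by slowing down.

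Flei\ss ner and Savar\'e \cite[Section 3]{FS} constructed such \emph{minimal solutions} for gradient flows of $C^1$ functions on Hilbert spaces, and used them to prove a conjecture of De Giorgi on minimizing movements. Flei\ss ner \cite{F} developed an abstract theory for \emph{generalized $\Lambda$-semiflows}. These are families of curves satisfying five axioms: translation, concatenation, non-periodicity, extension and locality. The main result \cite[Theorem 3.9]{F} assumes in addition that the solutions are continuous and that a compactness hypothesis (C) holds. It states that the range of each solution carries a unique minimal solution $u$, that $u$ reaches each point in the least possible time, and that every solution with this range is $u\circ\sfz$ for an increasing $1$-Lipschitz map $\sfz$.

Here we determine exactly when this conclusion holds, keeping only the axioms of translation, concatenation and locality.

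\paragraph{Minimal solutions}
For periodic solutions the range is too coarse an invariant: the rotations $t\mapsto e^{i(t+\alpha)}$ share one range and none is faster than another. We replace the range by the \emph{trace}, which records the states in the order in which they are visited. For generalized $\Lambda$-semiflows our definitions agree with those of \cite{F} (Lemma \ref{lem:compare}).

Theorem \ref{thm:main} says that minimal solutions exist and generate all other solutions \emph{if and only if}
\begin{itemize}
\item[(R)] bounded maximal intervals of constancy of solutions are closed;
\item[(F)] the least time needed to run through a compact piece of a trajectory is attained;
\item[(E)] if these least times stay bounded along a trajectory, then some solution runs through the whole trajectory in finite time and comes to rest.
\end{itemize}
For generalized $\Lambda$-semiflows the criterion reduces to (R) and (F). These are strictly weaker than continuity and (C), and neither can be omitted.

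\paragraph{Minimal solutions to generalized semiflows}
Generalized semiflows in the sense of Ball \cite{B} are treated in \cite[Theorem 4.4]{F} when the phase space is metric, the solutions are continuous, and no nonconstant solution is periodic. We show that continuity alone suffices, on any Hausdorff space (Theorem \ref{thm:ball}).

We also determine which reparametrizations of a minimal solution $u$ are solutions. Let $Z$ be the set of times at which $u$ passes through a rest point. There is a measure $\mu_+$ on the complement of $Z$ such that
\[
u\circ\sfz\ \text{ is a solution}\quad\Longleftrightarrow\quad \sfz\text{ is $1$-Lipschitz and }\ \sfz_\#\LL^1\le\mu_+\text{ outside }Z
\]
(Theorem \ref{thm:all}). Every pair $(Z,\mu_+)$ subject to the obvious constraints occurs (Proposition \ref{prop:real}). This classification applies in the setting of \cite[Theorem 3.9]{F} as well.

The closest earlier descriptions of this kind concern scalar equations $\dot x=f(x)$. Following work of Binding \cite{Bi}, Bressan, Mazzola and Nguyen \cite[Lemma 3.1]{BMN} parametrize strictly increasing solutions by measures on $f^{-1}(0)$; see also \cite[Appendix A]{FS}.

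\paragraph{Minimal solutions to gradient flows in metric spaces}
For curves satisfying the energy dissipation inequality for a pair $(\phi,g)$, minimal solutions are obtained in \cite[Theorem 5.9]{F} when the space is complete, $\phi$ and $g$ are lower semicontinuous, $\phi$ has a quadratic lower bound, and $\phi$ is continuous along every solution.

For arbitrary $\phi$ and Borel $g$, we show that the greatest possible speed along a trajectory is $a+\sqrt{a^2-g^2}$, where $a$ is the rate of decrease of $\phi$ per unit length. This gives an exact existence criterion and a pointwise characterization of minimal solutions (Theorem \ref{thm:gf}). In particular, the continuity assumption on $\phi$ is unnecessary, and the quadratic bound can be replaced by $\phi\ge-\Phi(d(\cdot,x_\star))$ with $\int^\infty r\,dr/\Phi(r)=\infty$. This growth condition is optimal.

\paragraph{Plan of the paper}
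Section \ref{sec:abstract} contains the existence criterion and the classification. As in \cite{FS,F}, the basic operation is to exchange a piece of a solution for a faster one; we carry it out on occupation measures. The classification also uses the rapid switching argument familiar from the relaxation of differential inclusions \cite[Chapter 2]{AC}. Sections \ref{sec:ball} and \ref{sec:gf} treat generalized semiflows and gradient flows.

\section{Notation}

The phase space $\SS$ is a Hausdorff space. Monotonicity is meant in the weak sense, $\LL^1$ is Lebesgue measure, and $|\mu|$ is the total mass of a measure $\mu$. For $u:[0,\infty)\to\SS$, let $\RR[u]$ be its range, and let $\overline{\RR[u]}$ consist of $\RR[u]$ and all limits of sequences $u(t_n)$ with $t_n\to\infty$. Put
\[
T_\star(u):=\inf\{s\ge0 \mid u\text{ is constant on }[s,\infty)\}\in[0,\infty].
\]
If $T_\star(u)<\infty$, then $u$ is \emph{eventually constant}, and its value on $(T_\star(u),\infty)$ is its \emph{final value}. We write $\lim u$ for $\lim_{t\to\infty}u(t)$.

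Let $w$ be a map from an interval to $\SS$. A \emph{plateau} of $w$ is a maximal subinterval, possibly a point, on which $w$ is constant. We call $w$ \emph{regular} if its bounded plateaus are closed. Continuous maps on $[0,\infty)$ are regular.

The \emph{trace} of $w$ is the ordered set of its plateaus, each labelled by the value of $w$ on it. We write $w\sim w'$ if there is a label-preserving order isomorphism between the traces. Two facts will be used without comment. If $\sfz$ is a continuous increasing map from an interval onto the domain of $w$, then the plateaus of $w\circ\sfz$ are the preimages of those of $w$, so $w\circ\sfz\sim w$. Also, exchanging the restriction of $w$ to a compact interval for another map on a compact interval with the same trace does not change the trace of $w$.

\section{Minimal solutions: the abstract theory}\label{sec:abstract}

\subsection{Hypotheses}

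Let $\UU$ be a nonempty family of maps $[0,\infty)\to\SS$, called \emph{solutions}. A \emph{piece} of a solution is its restriction to a compact interval, up to a shift of time. The axioms of a generalized $\Lambda$-semiflow \cite[Definition 3.1 and Remark 3.2]{F} are as follows.
\begin{enumerate}[label=(H\arabic*)]
\item If $u\in\UU$ and $s\ge0$, then $u(s+\cdot)\in\UU$.
\item If $u,v\in\UU$ and $v(0)=u(s)$, then $u|_{[0,s]}$ followed by $v$ is a solution.
\item If $u\in\UU$, $s<t$ and $u(s)=u(t)$, then $u$ is constant on $[s,t]$.
\item Let $y\in\UU$, $\theta<\infty$, and let $w:[0,\theta)\to\SS$ have range $\RR[y]$. If $w|_{[0,T]}$ is a piece of a solution for all $T<\theta$, then $\lim y$ exists and $w$, extended by this value, is a solution.
\item If $w|_{[0,T]}$ is a piece of a solution for all $T\ge0$, then $w\in\UU$.
\end{enumerate}
\textbf{Throughout this section we assume only (H1), (H2) and (H5).}

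Let $\TT[\UU]:=\{u(\cdot\wedge T)\mid u\in\UU,\ T\in[0,\infty]\}$ be the set of \emph{truncated solutions}. The compactness hypothesis of \cite{F} reads:
\begin{itemize}
\item[(C)] Every sequence in $\TT[\UU]$ with a common range and bounded $T_\star$ has a subsequence converging pointwise to an element of $\TT[\UU]$ with that range.
\end{itemize}
If $w\in\TT[\UU]$ has the trace of an eventually constant solution, then $w\in\UU$. Indeed, the final value is then a constant solution by (H1), and (H2) applies.

\subsection{Comparison of solutions}

\begin{definition}\label{def:min}
For $u,v\in\UU$ we write $u\dom v$ if $u=v\circ\sfz$ for an increasing $1$-Lipschitz map $\sfz:[0,\infty)\to[0,\infty)$ with $\sfz(0)=0$ and if, in case $\sup\sfz<\infty$, the limit $\lim u$ exists and $v=\lim u$ on $[\sup\sfz,\infty)$. A solution $u$ is \textbf{minimal} if $u\dom v$ implies $v=u$.

For $y\in\UU$, the class $\UU[y]$ consists of all solutions $v\sim y$ and, if $T_\star(y)=\infty$ and $\lim y$ exists, also of all solutions $v$ such that $v|_{[0,\theta)}\sim y$ and $v=\lim y$ on $[\theta,\infty)$ for some $\theta<\infty$.
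\end{definition}

In \cite{F}, the relation $u\succ v$ is defined in the same way, with the requirement $\RR[v]\subset\overline{\RR[u]}$ in place of our condition on $[\sup\sfz,\infty)$. The class $\UU[\RR[y]]$ used there consists of the solutions $v$ with $v([0,\theta))=\RR[y]$ and $v([\theta,\infty))\subset\overline{\RR[y]}\setminus\RR[y]$ for some $\theta\in(0,\infty]$.

\begin{lemma}\label{lem:compare}
Assume (H3), and assume either (H4) or that all solutions are continuous. Then restrictions of solutions to intervals have the same trace if and only if they have the same range. Moreover $\UU[y]=\UU[\RR[y]]$, and $\dom$ coincides with $\succ$.
\end{lemma}

\begin{proof}
By (H3), plateaus are level sets. Two solutions visit two distinct common points in the same order, since otherwise a concatenation would violate (H3). This gives the first claim. Next we note:
\begin{itemize}
\item[$(*)$] If $T_\star(y)=\infty$ and $v([0,\theta))=\RR[y]$ with $v\in\UU$ and $\theta<\infty$, then $\lim y$ exists, so that $\overline{\RR[y]}=\RR[y]\cup\{\lim y\}$.
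\end{itemize}
This follows from (H4), or from $v|_{[0,\theta)}\sim y$ and the continuity of $v$ at $\theta$.

In the definition of $\UU[\RR[y]]$, the case $\theta=\infty$ means $v\sim y$. If $\theta<\infty$, then $\overline{\RR[y]}\ne\RR[y]$, so $T_\star(y)=\infty$ and $(*)$ gives $v\in\UU[y]$. Conversely, let $v\in\UU[y]$ be of the second kind. Then $\lim y\notin\RR[y]$, as otherwise (H3) would make $v$ constant just before $\theta$ and $y$ eventually constant. So $v\in\UU[\RR[y]]$.

Clearly $u\dom v$ implies $u\succ v$. Let $u\succ v$ with $\theta:=\sup\sfz<\infty$. If $t\ge\theta$ and $v(t)=u(s)$ for some $s$, then $v$ is constant on $[\sfz(s),t]$, so $u$ has the final value $v(t)$. If $u$ is eventually constant, this applies to every $t\ge\theta$. Otherwise it applies to none; then $v([0,\theta))=\RR[u]$, and $(*)$ gives $v=\lim u$ on $[\theta,\infty)$.
\end{proof}

For $u\in\UU$ and $T\ge0$, define the \emph{least time}
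\[
\tau_u(T):=\inf\{T_\star(w)\mid w\in\TT[\UU],\ w\sim u(\cdot\wedge T)\}.
\]
Equivalently, $\tau_u(T)$ is the infimum of the durations of the pieces of solutions with the trace of $u|_{[0,T]}$. It is increasing in $T$ and at most $T\wedge T_\star(u)$. We call $u$ \emph{time-optimal} if $\tau_u(T)=T\wedge T_\star(u)$ for all $T$. By monotonicity it suffices to check this for $T<T_\star(u)$.

\begin{lemma}\label{lem:shortcut}
Let $u$ be minimal and $0\le s\le t<\infty$ with $t\le T_\star(u)$. Suppose that $u=v\circ k$ on $[s,t]$, where $v\in\UU$ and $k:[s,t]\to[0,\infty)$ is increasing and $1$-Lipschitz. Then $k(r)-k(s)=r-s$ for all $r\in[s,t]$. In particular, the bounded plateaus of $u$ are points.
\end{lemma}

\begin{proof}
The function $\delta(r):=(r-s)-(k(r)-k(s))$ is continuous and increasing, with $\delta(s)=0$. Exchanging $u|_{[s,r]}$ for $v|_{[k(s),k(r)]}$ gives a solution $w_r$ with $u\dom w_r$. So $w_r=u$, whence $u(x)=u(x-\delta(r))$ for all $x\ge r$. If $\delta(t)>0$, then letting $r$ run through $[s,t]$ shows that $u$ is constant on $[x-\delta(t),x]$ for every $x\ge t$. This gives $T_\star(u)\le t-\delta(t)$, a contradiction. For the last claim take $v=u$ and $k$ constant.
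\end{proof}

\begin{lemma}\label{lem:optimal}
Every time-optimal solution is minimal. Conversely, if $u$ is minimal and $v\dom u$ for every solution $v\sim u$, then $u$ is time-optimal.
\end{lemma}

\begin{proof}
Let $u$ be time-optimal and $u\dom v$, with $u=v\circ\sfz$. Since $v|_{[0,\sfz(T)]}\sim u|_{[0,T]}$, we have $T\wedge T_\star(u)\le\sfz(T)\le T$. Thus $\sfz(T)=T$ and $v(T)=u(T)$ for $T\le T_\star(u)$. A time $s>T_\star(u)$ either equals $\sfz(t)$ for some $t\ge s$, or satisfies $s\ge\sup\sfz$. In both cases $v(s)$ is the final value of $u$. Hence $v=u$.

For the converse, suppose that $\tau_u(T)<T<T_\star(u)$. Take a piece of duration $S<T$ with the trace of $u|_{[0,T]}$ and continue it by $u(T+\cdot)$. The resulting solution has the trace of $u$, so it equals $u\circ\sfz$. Then $T':=\sfz(S)<T$ and $u|_{[0,T']}\sim u|_{[0,T]}$. The plateaus of these two maps are points by Lemma \ref{lem:shortcut}. So there is an increasing homeomorphism $h:[0,T]\to[0,T']$ with $u\circ h=u$.

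Let $d\in(0,T-T']$ and choose $t$ with $t-h(t)=d$. The solution $v_d$ that follows $u$ up to time $h(t)$ and continues by $u(t+\cdot)$ has the trace of $u$. So $v_d=u\circ\sfz_d$ as in Definition \ref{def:min}. Thus $u=u\circ\sfz_d$ on $[0,h(t)]$ and $u=u\circ\sfz_d(\cdot-d)$ on $[t,T]$. Lemma \ref{lem:shortcut}, applied on both intervals, gives
\[
\sfz_d(T-d)=\sfz_d(h(t))+T-t=T-d .
\]
Therefore $u(T)=v_d(T-d)=u(T-d)$. As $d$ was arbitrary, $u$ is constant on $[T',T]$, contradicting Lemma \ref{lem:shortcut}.
\end{proof}

\subsection{Paths and clocks}

In this subsection all solutions are regular, and $y$ is a nonconstant solution. Let $D$ be the union of its bounded plateaus, so that $D=[0,T_\star(y))$ or $D=[0,T_\star(y)]$. The second case occurs only if $y$ jumps to its final value.

Any two bounded plateaus are disjoint compact intervals, so between them lies a third that contains a rational number. The ordered set of bounded plateaus is also Dedekind complete and has a first element. By Cantor's characterization of real intervals, it is isomorphic to an interval $I=[0,\ell)$ or $I=[0,\ell]$, possibly $I=\{0\}$. Hence
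\[
y=\gamma\circ p\quad\text{on }D,
\]
where $p:D\to I$ is increasing and onto, thus continuous, and the fibres of $p$ are the bounded plateaus. We fix such a map $\gamma:I\to\SS$ and call it the \emph{path} of $y$. It is not constant on any nondegenerate interval.

A \emph{clock} is a Radon measure $\mu$ on $I$ that is positive on every nondegenerate interval. It defines a continuous increasing surjection $p_\mu:D_\mu\to I$ by
\[
p_\mu^{-1}(x)=\big[\mu([0,x)),\,\mu([0,x])\big].
\]
Here $D_\mu=[0,|\mu|)$ if $I$ is half-open, and $D_\mu=[0,|\mu|]$ if $I$ is compact. Conversely, every such surjection $p$ with compact fibres is $p_\mu$ for $\mu=p_\#\LL^1$. Put $\gamma_\mu:=\gamma\circ p_\mu$. If $|\mu|<\infty$, let $\gamma_\mu^b$ be its extension to $[0,\infty)$ by the value $b$.

The members of $\UU[y]$ are exactly the solutions of the form $\gamma_\mu$ with $|\mu|=\infty$ (only if $T_\star(y)=\infty$), or $\gamma^b_\mu$ with $|\mu|<\infty$ and $b=\lim y$. We say that such a solution $v$ \emph{has clock} $\mu$; then $T_\star(v)=|\mu|$.

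A clock $\mu$ is \emph{admissible} if $\gamma_\mu|_{[0,T]}$ is a piece of a solution for every $T\in D_\mu$. Let $\Ad$ be the set of admissible clocks. For $\mu,\nu\in\Ad$ and $x\in I$, the \emph{pasted} clock
\[
\mu\star_x\nu:=\mu|_{[0,x)}+\nu|_{I\cap(x,\infty)}
\]
is admissible by (H1) and (H2): its curve follows $\gamma_\mu$ up to time $\mu([0,x))$, and then $\gamma_\nu$ from time $\nu([0,x])$ on. Likewise, if $\gamma_\nu^b$ is a solution, so is $\gamma^b_{\mu\star_x\nu}$.

\begin{lemma}\label{lem:envelope}
There is an atomless Radon measure $\mu_-$ on $I$ with $\mu_-\le\mu$ for all $\mu\in\Ad$ and
\[
\mu_-([0,x])=\inf_{\mu\in\Ad}\mu([0,x))\qquad(x\in I).
\]
If $v\in\UU[y]$ has clock $\nu$, $T\in D_\nu$ and $x=p_\nu(T)$, then $\tau_v(T)=\mu_-([0,x])$. The infimum defining $\tau_v(T)$ is attained if and only if some $\mu\in\Ad$ agrees with $\mu_-$ on $[0,x)$.
\end{lemma}

\begin{proof}
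For $x\le x'$ put $m(x,x'):=\inf_{\mu\in\Ad}\mu((x,x'))$. Pasting at $x'$ gives $m(x,x'')=m(x,x')+m(x',x'')$ for $x\le x'\le x''$. For fixed $\mu\in\Ad$, the upper bound $\mu((x,x'))$ tends to $0$ as $x'\downarrow x$ or $x\uparrow x'$. So $m(0,\cdot)$ is continuous. Let $\mu_-$ be its Stieltjes measure. It is bounded by each $\mu\in\Ad$ on open intervals, hence on Borel sets. Pasting at $0$ removes any atom there, which gives the formula.

For $\mu\in\Ad$, stopping $\gamma_\mu$ at time $\mu([0,x))$ gives $w\in\TT[\UU]$ with $w\sim v(\cdot\wedge T)$ and $T_\star(w)=\mu([0,x))$. Conversely, any $w\in\TT[\UU]$ with this trace is regular, and its bounded plateaus correspond to $[0,x)$. So it runs through $\gamma|_{[0,x)}$ and reaches $\gamma(x)$ at time $T_\star(w)$. Continuing from there by $v(T+\cdot)$ yields $\mu\in\Ad$ with $\mu([0,x))=T_\star(w)$. Both remaining claims follow, since $\mu\ge\mu_-$.
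\end{proof}

In general $\mu_-$ need not be admissible, or even a clock. When it is the clock of a solution, that solution is the one we want.

\begin{lemma}\label{lem:least}
If $u\in\UU[y]$ has clock $\mu_-$, then $u$ is time-optimal and $v\dom u$ for all $v\in\UU[y]$.
\end{lemma}

\begin{proof}
For $T<T_\star(u)$, Lemma \ref{lem:envelope} gives $\tau_u(T)=\mu_-([0,p_{\mu_-}(T)])=T$. Let $v\in\UU[y]$ have clock $\mu$. Define
\begin{equation}\label{eq:z}
\sfz(t):=\mu_-([0,p_\mu(t)])\quad(t\in D_\mu),\qquad \sfz(t):=|\mu_-|+t-|\mu|\quad(t\notin D_\mu).
\end{equation}
Then $\sfz$ is continuous and increasing, $\sfz(0)=0$, and $v=u\circ\sfz$. For $s<t$ in $D_\mu$,
\[
\sfz(t)-\sfz(s)=\mu_-\big((p_\mu(s),p_\mu(t))\big)\le\mu\big((p_\mu(s),p_\mu(t))\big)\le t-s ,
\]
so $\sfz$ is $1$-Lipschitz. If $\sup\sfz<\infty$, then $|\mu|=\infty$ and $\sup\sfz=|\mu_-|$, and $u=\lim y=\lim v$ on $[|\mu_-|,\infty)$.
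\end{proof}

\subsection{Existence and characteristics of minimal solutions}

Our three conditions are the following.
\begin{itemize}
\item[(R)] Every solution is regular.
\item[(F)] For all $u\in\UU$ and $T\ge0$, there is $w\in\TT[\UU]$ with $w\sim u(\cdot\wedge T)$ and $T_\star(w)=\tau_u(T)$.
\item[(E)] If $y\in\UU$, $T_\star(y)=\infty$ and $\tau_y$ is bounded, then $\UU[y]$ contains an eventually constant solution.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\UU$ satisfy (H1), (H2) and (H5). The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every $y\in\UU$ there is a minimal solution $u\in\UU[y]$ such that $v\dom u$ for all $v\in\UU[y]$.
\item Conditions (R), (F) and (E) hold.
\end{enumerate}
In this case:
\begin{enumerate}[label=(\arabic*)]
\item Each class $\UU[y]$ contains exactly one minimal solution.
\item A solution is minimal if and only if it is time-optimal.
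\item The bounded plateaus of a minimal solution are points.
\item If $u$ is minimal, $v\in\UU$ and $v|_{[s_1,t_1]}\sim u|_{[s_0,t_0]}$, then $t_0\wedge T_\star(u)-s_0\le t_1-s_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(b) implies (a).} If $y$ is constant, take $u=y$. Otherwise let $\gamma$ be its path. By (F) and Lemma \ref{lem:envelope}, for every $x\in I$ the measure $\mu_-$ agrees on $[0,x)$ with an admissible clock. As it has no atoms, $\mu_-$ is itself an admissible clock.

If $|\mu_-|=\infty$, then $u:=\gamma_{\mu_-}$ belongs to $\UU[y]$ by (H5). Suppose that $|\mu_-|<\infty$. Then $\UU[y]$ contains an eventually constant solution: either $y$ is one, or $\tau_y\le|\mu_-|$ and (E) provides one. Apply (F) to that solution, with $T$ large. We obtain a solution $u=\gamma^b_\nu\in\UU[y]$ for which $|\nu|$ is least. If $\nu\ne\mu_-$, then $\nu([0,x])>\mu_-([0,x])$ for some $x\in I$, and $\gamma^b_{\mu_-\star_x\nu}$ is a solution whose clock has smaller mass. Hence $\nu=\mu_-$.

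In both cases $u\in\UU[y]$ has clock $\mu_-$, and Lemmas \ref{lem:least} and \ref{lem:optimal} give (a).

\medskip\noindent
\emph{(a) implies (1)--(4).} If $u'\in\UU[y]$ is minimal, then $u'\dom u$ forces $u'=u$. This is (1). Taking $y$ minimal, we see that $v\dom y$ for all $v\sim y$, so Lemma \ref{lem:optimal} gives (2). Statement (3) is in Lemma \ref{lem:shortcut}. For (4), the piece $u|_{[0,s_0]}$ followed by $v|_{[s_1,t_1]}$ shows that $t_0\wedge T_\star(u)=\tau_u(t_0)\le s_0+t_1-s_1$.

\medskip\noindent
\emph{(a) implies (b).} Write $y=u\circ\sfz$ with $u\in\UU[y]$ minimal. By (3), the bounded plateaus of $y$ are fibres of the continuous map $\sfz$, which gives (R). By (2),
\[
\tau_y(T)=\tau_u(\sfz(T))=\sfz(T)\wedge T_\star(u),
\]
and this value is attained by $u(\cdot\wedge\sfz(T))$. This gives (F). If $\tau_y$ is bounded, then $T_\star(u)<\infty$ or $\sup\sfz<\infty$. In both cases $u$ is eventually constant, which gives (E).
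\end{proof}

By Lemma \ref{lem:compare}, the next statement uses the same notion of minimality as \cite{F}.

\begin{corollary}\label{cor:lambda}
Let $\UU$ be a generalized $\Lambda$-semiflow. Every class $\UU[\RR[y]]$ contains a minimal solution $u$ with $v\succ u$ for all $v\in\UU[\RR[y]]$ if and only if (R) and (F) hold. In this case (E) holds, $u$ is unique and injective on $[0,T_\star(u))$, and statement (4) above holds whenever $v([s_1,t_1])=u([s_0,t_0])$.

Moreover, (C) implies (F). So under (C), condition (R) alone is necessary and sufficient.
\end{corollary}

\begin{proof}
Assume (R) and (F). The preceding proof shows that $\mu_-\in\Ad$. If $T_\star(y)=\infty$ and $\tau_y$ is bounded, then $|\mu_-|<\infty$, and (H4) applied to $\gamma_{\mu_-}$ gives (E). The first assertions now follow from Theorem \ref{thm:main}, Lemma \ref{lem:compare} and (H3).

Under (C), a minimizing sequence for $\tau_u(T)$ has a pointwise limit point in $\TT[\UU]$ with the same range, hence the same trace. It is a minimizer because $T_\star$ is lower semicontinuous under pointwise convergence.
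\end{proof}

\begin{example}\label{ex:sharp}
Each of the following families is a generalized $\Lambda$-semiflow. ``Piecewise'' refers to locally finite partitions.
\begin{enumerate}[label=(\roman*)]
\item Take all continuous piecewise affine maps $[0,\infty)\to\mathbb R$ with slopes in $\{1,2\}$. Then (R) and (F) hold. But (C) fails, since rapid switching produces the slope $3/2$ in the limit.
\item With slopes in $[1,2)$ instead, (F) fails and no solution is minimal.
\item Let $B\subset\mathbb R$ be a Borel set such that both $B$ and its complement have positive measure in every nondegenerate interval. Put $f=1/2$ on $B$ and $f=2$ elsewhere. Take the continuous strictly increasing curves whose occupation density is piecewise equal to $1$ or to $f$. Distinct clocks on the same range are incomparable, so every solution is minimal. Thus uniqueness can also fail without (F).
\item Let $\SS=\{0,1\}$ be discrete, and take all increasing maps $[0,\infty)\to\SS$. Then (C) holds. But (R) fails because of the plateaus $[0,s)$, and so statement (a) of Theorem \ref{thm:main} fails.
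\end{enumerate}
Condition (E) cannot be omitted from Theorem \ref{thm:main} either; see Remark \ref{rem:gfsharp}.
\end{example}

\subsection{The set of all solutions along a trajectory}

In this subsection all solutions are continuous, and we assume the following consequence of (C).
\begin{itemize}
\item[(K)] Every sequence in $\TT[\UU]$ with a common trace and bounded $T_\star$ has a subsequence converging pointwise to an element of $\TT[\UU]$.
\end{itemize}
Paths are now continuous and $I=[0,\ell)$. If $\gamma^b_\mu$ is a solution, then $b=\lim_{x\uparrow\ell}\gamma(x)$. In that case we put $\gamma(\ell):=b$. We also put $p_\mu(t):=\ell$ for $t\ge|\mu|$, so that $\gamma_\mu^b=\gamma\circ p_\mu$.

For clocks, write $\mu_n\rightharpoonup\mu$ if $\mu_n([0,x))\to\mu([0,x))$ for all $x$ in a dense subset of $I$. This implies $p_{\mu_n}\to p_\mu$ pointwise. Indeed, $x<p_\mu(t)$ gives $\mu([0,x))<t$, and $x>p_\mu(t)$ gives $\mu([0,x))>t$; for $x$ in the dense set these inequalities pass to $\mu_n$ for large $n$.

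\begin{lemma}\label{lem:closed}
Let $\gamma$ be the path of a nonconstant solution.
\begin{enumerate}[label=(\roman*)]
\item If $\mu_n\in\Ad$, $\mu$ is a clock and $\mu_n\rightharpoonup\mu$, then $\mu\in\Ad$.
\item $\mu_-\in\Ad$.
\item If $\gamma^b_\nu\in\UU$ for one finite clock $\nu$, then $\gamma_\mu^b\in\UU$ for every finite $\mu\in\Ad$.
\end{enumerate}
Consequently (F) holds.
\end{lemma}

\begin{proof}
(i) For $x$ in the dense set, the truncated solutions $\gamma(p_{\mu_n}\wedge x)$ have a common trace and bounded $T_\star$. They converge pointwise to $\gamma(p_\mu\wedge x)$, which is therefore a truncated solution by (K). Let $x\uparrow\ell$.

(ii) Suppose that $\mu_-((x,x'))=0$ for some $x<x'$. Decreasing $x'$, we may assume $\gamma(x)\ne\gamma(x')$. There are truncated solutions with the trace of $\gamma|_{[x,x']}$ and $T_\star\to0$. Their pointwise limit equals $\gamma(x)$ at $t=0$ and $\gamma(x')$ for $t>0$. This contradicts (K) and continuity, so $\mu_-$ is a clock.

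Now take $x_n\uparrow\ell$ and $\mu_n\in\Ad$ with $\mu_n([0,x_n))\le\mu_-([0,x_n))+1/n$. Since $\mu_n\ge\mu_-$, we have $\mu_n\rightharpoonup\mu_-$, and (i) applies.

(iii) For $x_n\uparrow\ell$, the clocks $\mu\star_{x_n}\nu$ belong to solutions, have mass at most $|\mu|+|\nu|$, and converge to $\mu$. By (K), $\gamma_\mu^b\in\TT[\UU]$. It has the trace of $\gamma^b_\nu$, so it is a solution.

Finally, $\tau_y(T)$ is attained by (ii) and Lemma \ref{lem:envelope} if $T<T_\star(y)$. Otherwise it is attained by $\gamma^b_{\mu_-}$, by (iii).
\end{proof}

\begin{theorem}\label{thm:all}
Let $\UU$ have continuous solutions and satisfy (H1), (H2), (H5), (K) and (E). Then all statements of Theorem \ref{thm:main} hold. Let $u$ be a nonconstant minimal solution, $\ell:=T_\star(u)$, and
\[
Z:=\{x\in[0,\ell)\mid\text{the constant map with value }u(x)\text{ is a solution}\}.
\]
Then $Z$ is closed in $[0,\ell)$, and there is a unique atomless Radon measure $\mu_+\ge\LL^1$ on $[0,\ell)\setminus Z$ with the following property. For every continuous increasing $\sfz:[0,\infty)\to[0,\infty)$ with $\sfz(0)=0$ and $\sfz\le\ell$, the map $u\circ\sfz$ is a solution if and only if
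\begin{equation}\label{eq:all}
\sfz\text{ is $1$-Lipschitz and }\ \LL^1(\sfz^{-1}(B))\le\mu_+(B)\ \text{ for all Borel }B\subset[0,\ell)\setminus Z .
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} applies by Lemma \ref{lem:closed}. We take $\gamma:=u|_I$, $I=[0,\ell)$, as the path of $u$. Then $\mu_-=\LL^1$, because $u$ is time-optimal.

\medskip\noindent
\emph{Step 1: the set $Z$.} If some admissible clock has an atom at $x$, then $x\in Z$ by (H1), (H2) and (H5). Conversely, if $x\in Z$, adding any atom at $x$ preserves admissibility. If $x_n\in Z$ and $x_n\to x\in I$, then $\LL^1+\delta_{x_n}\rightharpoonup\LL^1+\delta_x$, so $x\in Z$ by Lemma \ref{lem:closed}(i).

\medskip\noindent
\emph{Step 2: the measure $\mu_+$.} For intervals $J\subset I\setminus Z$ put $M(J):=\sup_{\mu\in\Ad}\mu(J)$. Admissible clocks have no atoms outside $Z$, so pasting shows that $M$ is additive on adjacent intervals.

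We claim that $M(J)\to0$ as $J$ shrinks to a point $x\notin Z$. Otherwise there are $\varepsilon>0$, clocks $\mu_n\in\Ad$ and compact intervals $J_n$ converging to $\{x\}$ with $\mu_n(J_n)=\varepsilon$. The admissible clocks equal to $\mu_n$ on $J_n$ and to $\LL^1$ elsewhere converge to $\LL^1+\varepsilon\delta_x$. This forces $x\in Z$, a contradiction.

Hence $M$ is finite on compact intervals and extends to an atomless Radon measure $\mu_+$ on $I\setminus Z$. We have obtained the inclusion ``$\subset$'' in
\begin{equation}\label{eq:interval}
\Ad=\{\mu\text{ Radon on }I\mid \mu\ge\LL^1\text{ on }I,\ \ \mu\le\mu_+\text{ on }I\setminus Z\}.
\end{equation}

\medskip\noindent
\emph{Step 3: the reverse inclusion.} Let $\mu$ belong to the right-hand side, and let $x_n\uparrow\ell$. Divide $[0,x_n)$ into $N$ intervals $J=[\alpha,\beta)$ of length at most $1/n$.

If $\overline J\cap Z=\emptyset$, then $\LL^1(J)\le\mu(J)\le M(J)$. Choose $\nu\in\Ad$ with $\nu(J)\ge M(J)-1/(nN)$. As $x$ runs through $\overline J$, the mass $(\nu\star_x\LL^1)(J)$ varies continuously from $\LL^1(J)$ to $\nu(J)$. So some $\nu_J\in\Ad$ satisfies $|\nu_J(J)-\mu(J)|\le1/(nN)$.

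Paste together the measures $\nu_J|_J$, using $\LL^1$ on the rest of $I$. For each remaining interval $J$, add an atom of mass $\mu(J)-\LL^1(J)$ at a point of $\overline J\cap Z$. The result is a clock $\mu_n\in\Ad$. Each $J$ contributes a measure supported in $\overline J$ whose mass is within $1/(nN)$ of $\mu(J)$. Thus, for fixed $x\in I$ and large $n$,
\[
\mu([0,x-2/n))-1/n\ \le\ \mu_n([0,x))\ \le\ \mu([0,x+1/n])+1/n .
\]
So $\mu_n\rightharpoonup\mu$, and Lemma \ref{lem:closed}(i) proves \eqref{eq:interval}.

\medskip\noindent
\emph{Step 4: reparametrizations.} If $\sup\sfz=\ell$, then $\sfz=p_\mu$ for the clock $\mu=(\sfz_\#\LL^1)|_I$. By (H5) and Lemma \ref{lem:closed}(iii), $u\circ\sfz$ is a solution if and only if $\mu\in\Ad$. Since $\mu\ge\LL^1$ is equivalent to $p_\mu$ being $1$-Lipschitz, \eqref{eq:interval} gives the claim.

If $\sup\sfz<\ell$, apply this to $\sfz_T(t):=(\sfz(t\wedge T)+(t-T)_+)\wedge\ell$ for $T\ge0$. By (H1), (H2) and (H5), $u\circ\sfz$ is a solution if and only if all $u\circ\sfz_T$ are. Since $\LL^1\le\mu_+$, the map $\sfz$ satisfies \eqref{eq:all} if and only if all $\sfz_T$ do.

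Finally, let $\mu_+'$ be another measure with the stated property, and let $J\subset I\setminus Z$ be a compact interval. The clock equal to $\mu_+'$ on $J$ and to $\LL^1$ elsewhere is admissible, so $\mu_+'(J)\le\mu_+(J)$. By symmetry, $\mu_+'=\mu_+$.
\end{proof}

By Corollary \ref{cor:lambda}, Theorem \ref{thm:all} applies to every generalized $\Lambda$-semiflow with continuous solutions that satisfies (C).

\section{Minimal solutions to generalized semiflows}\label{sec:ball}

A \emph{generalized semiflow} \cite{B} is a family $\UU$ that satisfies (H1) and (H2), contains a solution starting from each point of $\SS$, and has the following property.
\begin{itemize}
\item[(G4)] If $u_n\in\UU$ and $u_n(0)\to x$, then a subsequence of $(u_n)$ converges pointwise to a solution starting from $x$.
\end{itemize}

\begin{theorem}\label{thm:ball}
Every generalized semiflow with continuous solutions on a Hausdorff space satisfies (H5), (K) and (E). Hence all conclusions of Theorems \ref{thm:main} and \ref{thm:all} hold for it.
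\end{theorem}

\begin{proof}
For (H5), apply (G4) to solutions extending $w|_{[0,n]}$.

For (K), let $v_n\in\TT[\UU]$ have a common trace, hence a common initial value and a common final value $b$. We may assume $T_n:=T_\star(v_n)\to T<\infty$. Fix a solution $w$ with $w(0)=b$, and let $u_n$ be $v_n|_{[0,T_n]}$ followed by $w$. Along a subsequence, $u_n$ converges pointwise to some $u\in\UU$. For $t>T$ we have $u(t)=\lim_n w(t-T_n)=w(t-T)$, so $u(T)=b$ by continuity. It follows that $v_n(t)\to u(t\wedge T)$ for $t\ne T$. The same holds at $t=T$, since $v_n(T)\in\{b,u_n(T)\}$.

For (E), let $y=\gamma_\nu$ with $|\nu|=\infty$, and suppose that $\theta:=|\mu_-|=\sup\tau_y<\infty$. By Lemma \ref{lem:closed}(ii), $\mu_-\in\Ad$. For $x_n\uparrow\ell$, a subsequence of the solutions $u_n:=\gamma_{\mu_-\star_{x_n}\nu}$ converges pointwise to some $u\in\UU$, and $u=\gamma_{\mu_-}$ on $[0,\theta)$. By continuity, $\gamma(x)\to b:=u(\theta)$ as $x\uparrow\ell$, so $\lim y=b$. For $t\ge\theta$ we have $u_n(t)\in\gamma([x_n,\ell))$, hence $u(t)=b$. Thus $u=\gamma^b_{\mu_-}\in\UU[y]$.
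\end{proof}

Continuity cannot be omitted, because the family in Example \ref{ex:sharp}(iv) is a generalized semiflow. We next show that Theorem \ref{thm:all} lists all the restrictions on $Z$ and $\mu_+$.

\begin{proposition}\label{prop:real}
Let $\ell\in(0,\infty]$, let $Z$ be closed in $[0,\ell)$, and let $\mu_+\ge\LL^1$ be an atomless Radon measure on $[0,\ell)\setminus Z$. Then $(\ell,Z,\mu_+)$ is the triple associated in Theorem \ref{thm:all} with a minimal solution of some generalized semiflow with continuous solutions.
\end{proposition}

\begin{proof}
Let $\SS:=[0,\ell]\cap\mathbb R$, and let $\UU$ consist of all increasing maps $\sfz:[0,\infty)\to\SS$, with any initial value, that satisfy \eqref{eq:all}. It contains $t\mapsto(x+t)\wedge\ell$ for each $x\in\SS$, and (H1) is clear. Axiom (H2) holds because the ranges of the two concatenated parts share only one point and $\mu_+$ has no atoms.

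For (G4), use the Arzel\`a--Ascoli theorem. The bound in \eqref{eq:all} passes to the limit for open $B$ by Fatou's lemma, and then for Borel $B$ by outer regularity.

All solutions are $1$-Lipschitz, so $u(t):=t\wedge\ell$ is time-optimal, hence minimal. A constant $x<\ell$ is a solution exactly when $x\in Z$. The uniqueness statement in Theorem \ref{thm:all} identifies $\mu_+$.
\end{proof}

\begin{remark}
In the presence of loops, $u\succ v$ allows $v$ to keep moving inside $\RR[u]$ after $u$ has come to rest. This is why we use $\dom$. Existence nevertheless holds for $\succ$ as well: \emph{in the setting of Theorem \ref{thm:ball}, every solution $y$ satisfies $y\succ u'$ for some $u'$ that is minimal with respect to $\succ$.}

To see this, let $u\in\UU[y]$ be minimal. By Lemma \ref{lem:shortcut}, $u\succ v$ implies $v=u$ up to time $T_\star(u)$. So $u$ is $\succ$-minimal if $T_\star(u)=\infty$. If $u$ is not $\succ$-minimal, then some solution leads within $\RR[u]$ from the final value $b$ of $u$ to another point of $\RR[u]$. Following $u$ from that point back to $b$ closes a loop.

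Let $y'$ follow $u$ up to time $T_\star(u)$ and then repeat this loop forever, and let $u'\in\UU[y']$ be minimal. As $y'$ has no limit, $u'\sim y'$. So $\RR[u']=\RR[u]$ and $T_\star(u')=\infty$, and $u'$ is $\succ$-minimal. Lemma \ref{lem:shortcut} gives $u'=u$ on $[0,T_\star(u)]$, whence $y\succ u'$.
\end{remark}

\section{Minimal solutions to gradient flows}\label{sec:gf}

\subsection{The fastest parametrization}

Let $(\SS,d)$ be a metric space, let $\phi:\SS\to(-\infty,\infty]$ be arbitrary, and let $g:\SS\to[0,\infty]$ be Borel. As in \cite[Definition 5.5]{F}, $\UU=\UU(\phi,g)$ is the family of locally absolutely continuous curves $u$ with $\phi(u(0))<\infty$ and
\begin{equation}\label{eq:edi}
\phi(u(s))-\phi(u(t))\ \ge\ \frac12\int_s^tg^2(u(r))\,dr+\frac12\int_s^t|u'|^2(r)\,dr\qquad(0\le s\le t).
\end{equation}
Here $|u'|$ is the metric derivative \cite[Section 1.1]{AGS}. We assume that $\UU$ is nonempty. Axioms (H1), (H2), (H3) and (H5) follow directly from \eqref{eq:edi}. So Lemma \ref{lem:compare} applies, and minimality has the same meaning as in \cite{F}.

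For a nonconstant solution $y$, we take as its path the arc length parametrization $\gamma:[0,\ell)\to\SS$ of $y|_{[0,T_\star(y))}$. The function $\psi:=\phi\circ\gamma$ is finite and decreasing. Put
\[
a:=-\psi',\qquad G:=g\circ\gamma .
\]

\begin{theorem}\label{thm:gf}
In this setting the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Almost everywhere $a>0$ and $G\le a$. The measure $\mu_-$ is admissible, and
\[
\mu_-=\frac1c\,\LL^1,\qquad c:=a+\sqrt{a^2-G^2}.
\]
\item The class $\UU[y]$ contains a minimal solution if and only if $\int_0^\ell dx/c=\infty$, or $b:=\lim_{x\uparrow\ell}\gamma(x)$ exists and satisfies $g(b)=0$ and $\phi(b)\le\inf\psi$. This minimal solution $u$ is then unique and time-optimal, and $v\succ u$ for all $v\in\UU[y]$.
\item A solution $u$ is minimal if and only if, almost everywhere in $(0,T_\star(u))$,
\begin{equation}\label{eq:char}
|u'|>0,\qquad |u'|\ge g(u),\qquad -(\phi\circ u)'=\tfrac12g^2(u)+\tfrac12|u'|^2 .
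\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mu\in\Ad$ and $p:=p_\mu$. The length of $\gamma_\mu|_{[s,t]}$ is $p(t)-p(s)$. So $p$ is locally absolutely continuous, $p'=|\gamma_\mu'|$ a.e., and
\[
\int f(p(t))\,p'(t)\,dt=\int_0^\ell f(x)\,dx\qquad\text{for Borel }f\ge0 .
\]
In particular, a Borel property holds for a.e.\ $x$ if and only if it holds at $x=p(t)$ for a.e.\ $t$ with $p'(t)>0$. At almost every such $t$, the function $\psi$ is differentiable at $p(t)$, and differentiating \eqref{eq:edi} gives
\[
a(p)\,p'\ \ge\ \tfrac12G^2(p)+\tfrac12(p')^2 .
\]
This forces $a(p)>0$, $G(p)\le a(p)$ and $p'\le c(p)$, since $c$ is the larger root of $r^2-2ar+G^2=0$. Hence $c$ is defined, positive and finite a.e. For Borel sets $B$,
\begin{equation}\label{eq:lower}
\mu(B)=\int 1_B(p)\,dt\ \ge\ \int1_B(p)\frac{p'}{c(p)}\,dt=\int_B\frac{dx}{c}.
\end{equation}
Thus $\lambda:=c^{-1}\LL^1$ is a clock lying below every admissible clock.

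It remains to show that $\lambda\in\Ad$. Let $q:=p_\lambda$. Since $q_\#\LL^1=\lambda$, we have $\int_s^tc(q)\,dr=q(t)-q(s)$. So $q$ is locally absolutely continuous with $q'=c(q)$ a.e. Using $c^2+G^2=2ac$, we obtain
\[
\frac12\int_s^t\big(G^2(q)+(q')^2\big)\,dr=\int_{q(s)}^{q(t)}\frac{G^2+c^2}{2c}\,dx=\int_{q(s)}^{q(t)}a\,dx\le\psi(q(s))-\psi(q(t)).
\]
So $\gamma_\lambda$ satisfies \eqref{eq:edi}. Each restriction $\gamma_\lambda|_{[0,T]}$ can be continued by a translate of $y$. Hence $\lambda\in\Ad$ and $\lambda=\mu_-$.

\medskip\noindent
(2) Let $u\in\UU[y]$ be minimal, with clock $\mu$. On $D_\mu$ we have $u=\gamma_{\mu_-}\circ\sfz$, with the $1$-Lipschitz map $\sfz$ from \eqref{eq:z}. Lemma \ref{lem:shortcut} gives $\sfz(t)=t$ on $D_\mu$, so $\mu=\mu_-$. Together with Lemmas \ref{lem:least} and \ref{lem:optimal}, this shows that the minimal members of $\UU[y]$ are exactly those with clock $\mu_-$, and that they have the stated properties.

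If $\theta:=|\mu_-|$ is infinite, then $\gamma_{\mu_-}$ is a solution by (H5). Let $\theta<\infty$. If $\gamma^b_{\mu_-}$ is a solution, then continuity and \eqref{eq:edi} give the conditions on $b$. Conversely, under these conditions we may let $t\uparrow\theta$ in \eqref{eq:edi} for $\gamma_{\mu_-}$. Since $\inf\psi\ge\phi(b)>-\infty$, the metric derivative lies in $L^2(0,\theta)$. So $\gamma^b_{\mu_-}$ is locally absolutely continuous and satisfies \eqref{eq:edi} up to time $\theta$. It does so afterwards because $g(b)=0$.

\medskip\noindent
(3) Constant solutions are minimal, so let $u$ be nonconstant and take $y=u$. If $u$ is minimal, then $u=\gamma\circ q$ on $[0,T_\star(u))$. Now \eqref{eq:char} follows from $q'=c(q)$, $c\ge G$ and $2ac=G^2+c^2$, because $q_\#\LL^1\ll\LL^1$.

Conversely, let $u$ have clock $\mu$ and satisfy \eqref{eq:char}, and put $p=p_\mu$. Almost everywhere, $p'$ is a positive root of $r^2-2a(p)r+G^2(p)=0$. The other root is $G^2(p)/p'\le p'$. So $p'=c(p)$ a.e., equality holds in \eqref{eq:lower}, and $\mu=\mu_-$.
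\end{proof}

If $g$ is a strong upper gradient for $\phi$, then every solution satisfies \eqref{eq:edi} with equality and has $|u'|=g(u)$ a.e. In this case \eqref{eq:char} says that $g(u)>0$ a.e.\ in $(0,T_\star(u))$. We thus recover the characterization in \cite[Proposition 5.11]{F} without its completeness, semicontinuity and growth assumptions.

\subsection{Existence under an optimal growth condition}

\begin{theorem}\label{thm:growth}
Let $\SS$ be complete, and let $\phi$ and $g$ be lower semicontinuous. Suppose that $\phi\ge-\Phi(d(\cdot,x_\star))$ for some $x_\star\in\SS$ and an increasing function $\Phi:[0,\infty)\to[1,\infty)$ with
\begin{equation}\label{eq:growth}
\int_1^\infty\frac{r\,dr}{\Phi(r)}=\infty .
\end{equation}
Then all conclusions of Theorem \ref{thm:main} hold for $\UU(\phi,g)$.
\end{theorem}

\begin{proof}
We verify the criterion in Theorem \ref{thm:gf}(2) for each nonconstant solution $y$.

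Suppose that $\ell=\infty$. For $R\ge d(\gamma(0),x_\star)$ we have $\int_0^{2R}a\,dx\le\psi(0)+\Phi(3R)\le C\,\Phi(3R)$, where $C:=1+|\psi(0)|$. Since $c\le2a$, the Cauchy--Schwarz inequality gives
\[
\int_R^{2R}\frac{dx}{c}\ \ge\ \frac{R^2}{2C\,\Phi(3R)} .
\]
Summing over $R=2^k$ and using \eqref{eq:growth}, we obtain $\int_0^\infty dx/c=\infty$.

Suppose that $\ell<\infty$. By completeness, $b=\lim_{x\uparrow\ell}\gamma(x)=\lim y$ exists, and $\phi(b)\le\inf\psi$ by lower semicontinuity. Then \eqref{eq:edi} gives $\int_0^\infty g^2(y)\,dt\le2(\psi(0)-\phi(b))<\infty$. Hence $g(b)\le\liminf_{t\to\infty}g(y(t))=0$.
\end{proof}

\begin{remark}\label{rem:gfsharp}
Condition \eqref{eq:growth} is optimal for every increasing $\Phi$. Suppose that it fails, so that $\sum_j4^j/\Phi(2^j)<\infty$. For $k\ge0$ put $A_k:=\inf_{j\ge k}2^{k-j}\Phi(2^j)>0$. Then $A_k\le\Phi(2^k)$, $A_{k+1}\ge2A_k$, and
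\[
\sum_k\frac{4^k}{A_k}\le\sum_j\sum_{k\le j}\frac{2^{k+j}}{\Phi(2^j)}<\infty .
\]
On $\SS=[0,\infty)$, let $g:=2^{-k-1}A_k$ on each interval $(2^k,2^{k+1})$ and $g:=0$ elsewhere. Put $\phi(x):=-\int_0^xg$. Both functions are lower semicontinuous, and $\phi\ge-\Phi$.

Let $y$ start at $1$, move with speed $g$, and pause for one unit of time at each point $2^k$. This is a solution. Its path has no limit, and $\int dx/c=2\sum_k4^k/A_k<\infty$. So $\UU[y]$ contains no minimal solution. Here (R) and (F) hold, by Theorem \ref{thm:gf}, and only (E) fails.

The other hypotheses of Theorem \ref{thm:growth} cannot be omitted either. On $[0,1)$ let $\phi(x)=-x$, and let $g=0$ at the points $1-1/n$ and $g=1$ elsewhere. Let $y$ start at $0$, move with unit speed, and pause for one unit of time at each zero of $g$. By Theorem \ref{thm:gf}(2), $\UU[y]$ has no minimal solution in any of the following three cases:
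\begin{itemize}
\item $\SS=[0,1)$, where only completeness fails;
\item $\SS=[0,1]$ with $\phi(1)=-1$ and $g(1)=1$, where only the lower semicontinuity of $g$ fails;
\item $\SS=[0,1]$ with $\phi(1)=0$ and $g(1)=0$, where only the lower semicontinuity of $\phi$ fails.
\end{itemize}
\end{remark}

\end{document}
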